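# A short proof of the classification of umbilical submanifolds of $\mathbb S^n\times\mathbb R$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Mendonça–Tojeiro classification of umbilical submanifolds of $\mathbb S^n\times\mathbb R$, in all dimensions $m\ge2$ and all codimensions. The main point is that the two parameters of the classification can be read off, at any single point, from the mean curvature vector and the normal part of $\partial_t$. This solves the congruence problem by a two-line computation, and also solves it locally.

## 1. The theorem

Submanifolds are smooth, connected and immersed, and have dimension $m\ge2$. A submanifold with induced metric $g$ and second fundamental form $\alpha$ is *umbilical* if $\alpha=gH$ for a normal field $H$, its mean curvature vector.

For every $n$, consider the diffeomorphism
$$\phi:\mathbb S^n\times\mathbb R\to\mathbb R^{n+1}\setminus\{0\},\qquad \phi(x,t)=e^tx .$$
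Fix $\bar x\in\mathbb R^{m+1}\setminus\{0\}$ and put $d=|\bar x|$. For $r>0$ and $h\ge0$, define
$$S_{r,h}=\{(\bar x+ru,\,h):u\in\mathbb S^m\}\subset\mathbb R^{m+2},\qquad M_{r,h}=\phi^{-1}(S_{r,h}\setminus\{0\})\subset\mathbb S^{m+1}\times\mathbb R .$$

Following [MT, §4], a submanifold of $\mathbb S^n\times\mathbb R$ is *rotational* if, in suitable orthonormal coordinates on $\mathbb R^{n+1}$, it is the orbit of a curve in $\{x_1\ge0,\ x_2=\dots=x_m=0\}$ under the group $O(m)$ acting on $x_1,\dots,x_m$. The curve is its *profile*.

**Theorem** (Mendonça–Tojeiro; Theorem 1 in the arXiv version of [MT]). *Each $M_{r,h}$ is a complete umbilical submanifold of $\mathbb S^{m+1}\times\mathbb R$, with the following properties.*

* **(i)** *It is diffeomorphic to $\mathbb S^m$ if $(r,h)\ne(d,0)$, and to $\mathbb R^m$ if $(r,h)=(d,0)$.*
* **(ii)** *It lies in a totally geodesic hypersurface $\mathbb S^m\times\mathbb R$ if and only if $h=0$.*
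* **(iii)** *$M_{r,0}$ is homologous to zero in $\mathbb S^m\times\mathbb R$ if $r<d$, and is not if $r>d$.*
* **(iv)** *It is rotational, with profile in a totally geodesic $\mathbb S^2\times\mathbb R$ if $h\neq0$, and in a totally geodesic $\mathbb S^1\times\mathbb R$ if $h=0$.*
* **(v)** *$M_{r,h}$ and $M_{r',h'}$ are not congruent if $(r,h)\ne(r',h')$.*

*Conversely, every $m$-dimensional umbilical submanifold of $\mathbb S^n\times\mathbb R$ that is not totally geodesic is, up to an ambient isometry, an open subset of one of the following:*

* **(a)** *a small sphere in $\mathbb S^n\times\{0\}$;*
* **(b)** *some $M_{r,0}$, if $n=m$;*
* **(c)** *some $M_{r,h}$, if $n=m+1$;*
* **(d)** *some $M_{r,h}$ in a totally geodesic $\mathbb S^{m+1}\times\mathbb R$, if $n>m+1$.*

### Previous proofs

Souam and Toubiana [ST] classified the umbilical surfaces of $\mathbb S^2\times\mathbb R$. Hypersurfaces of $\mathbb S^n\times\mathbb R$ were treated by Van der Veken and Vrancken [VV], and later, in more general settings, in [SV] and [LS]. I know of two proofs in arbitrary codimension.

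Mendonça and Tojeiro [MT] construct the examples using $\phi$. For the converse, they describe all submanifolds for which the tangent part of $\partial_t$ is a principal direction, characterize the rotational ones, prove a reduction of codimension lemma, and integrate the differential equations of the profile. They obtain (v) by comparing warping functions.

The simplest earlier proof I know is due to Jimenez and Tojeiro [JT], who treat the larger family $\mathbb H^k\times\mathbb S^{n-k+1}$. They observe that conformal invariance identifies umbilical submanifolds with pieces of Euclidean spheres and affine subspaces, so that the real problem is congruence. They encode spheres and affine subspaces as spacelike subspaces of Lorentz space, and describe the ambient isometries in that model. They then prove a congruence criterion in terms of eigenvalues of Gram matrices, distinguishing degenerate from nondegenerate subspaces. Finally they bound the substantial codimension and translate the criterion back into Euclidean data in codimensions one and two.

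### What is new

Like [JT], we begin with conformal invariance. Two observations then replace the rest of that machinery. Write $\eta$ for the normal component of $\partial_t$.

1. After a reflection $t\mapsto-t$ if necessary, the image under $\phi$ has nonzero Euclidean mean curvature. Affine subspaces therefore never arise. One dilation and one orthogonal map give the normal form, in all codimensions at once.

2. At every point of $M_{r,h}$,
$$|H\wedge\eta|=\frac hr,\qquad\quad 1+|H|^2-|\eta|^2=\frac{d^2+h^2}{r^2}.\tag{$*$}$$
Here $|H\wedge\eta|^2=|H|^2|\eta|^2-\langle H,\eta\rangle^2$. These identities give (ii) and (v) immediately, and they give (v) for arbitrarily small open pieces.

The proof uses no profile equation, reduction of codimension theorem, Möbius geometry or Lorentzian linear algebra. From submanifold theory it takes only the Gauss and Weingarten formulas and the Euclidean Codazzi equation.

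The two lemmas of §2 are classical (see [DT]), and we prove them in full. The arguments for umbilicity, completeness, (i) and (iii) are essentially those of [MT]. No claim is made about the other spaces covered by [JT].

## 2. Two classical lemmas

Identify $T_{(x,t)}(\mathbb S^n\times\mathbb R)$ with $\mathbb R^{n+1}$ by the linear isometry $(v,\tau)\mapsto v+\tau x$. Then $\partial_t$ becomes $x$, and $d\phi$ becomes multiplication by $e^t$.

Let $f=(x,t):M\to\mathbb S^n\times\mathbb R$ be an immersion, and put $y=\phi\circ f=e^tx$. Under our identification, $f$ and $y$ have the same tangent and normal spaces. Denote by $\hat g$ and $\hat\alpha$ the metric and second fundamental form of $y$, and by $\perp$ the normal component. Then
$$\hat g=e^{2t}g,\qquad |y|=e^t,\qquad |y|\,\eta=y^\perp .$$

**Lemma 1.** *The immersion $f$ is umbilical if and only if $y$ is. In that case their mean curvature vectors $H$ and $K$ satisfy*
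$$H=|y|K+\eta.\tag{1}$$

*Proof.* The image under $f$ of a curve in $M$ has velocity $X=x'+t'x$, and its covariant acceleration in $\mathbb S^n\times\mathbb R$ is $A=x''+(|x'|^2+t'')x$. Since $|X|^2=|x'|^2+t'^2$,
$$y''=e^t\big(x''+2t'x'+(t''+t'^2)x\big)=e^t\big(A+2t'X-|X|^2x\big).$$
Taking normal components and polarizing gives $\hat\alpha=e^t(\alpha-g\eta)$. Thus $\hat\alpha=\hat gK$ if and only if $\alpha=g\,(e^tK+\eta)$. ∎

**Lemma 2.** *Let $y:M^m\to\mathbb R^{n+1}$ be umbilical, with $K\ne0$ at some point. Then $y(M)$ is an open subset of a round sphere*
$$S=\{c+ru:\ u\in D,\ |u|=1\},$$
*where $r>0$, $c\in\mathbb R^{n+1}$, and $D$ is a linear subspace of dimension $m+1$.*

*Proof.* The Codazzi equation reads $\hat g(Y,Z)\nabla^\perp_XK=\hat g(X,Z)\nabla^\perp_YK$. Since $m\ge2$, we can take $Y=Z\neq0$ orthogonal to $X$, which gives $\nabla^\perp K=0$. As $M$ is connected, $|K|$ is a nonzero constant $1/r$. The Weingarten formula now gives $dK=-r^{-2}dy$, so $c=y+r^2K$ is constant.

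The bundle $D=dy(TM)\oplus\mathbb RK$ is spanned locally by the fields $\partial_iy$ and $K$. It contains their derivatives: $\partial_j\partial_iy$ by umbilicity, and $\partial_jK$ by the formula above. Hence $D$ is a constant subspace. The vector $y-c=-r^2K$ lies in $D$ and has length $r$, so $y(M)\subset S$. The image is open in $S$ because $\dim M=\dim S$. ∎

## 3. Proof of the theorem

### The converse

Under $\phi$, orthogonal maps and dilations of $\mathbb R^{n+1}$ correspond to isometries of $\mathbb S^n$ and to translations in $t$, respectively. We may therefore apply them freely.

Let $f$ be umbilical and not totally geodesic, and choose $p$ with $H(p)\ne0$. The reflection $t\mapsto -t$ reverses the sign of $\langle H,\partial_t\rangle=\langle H,\eta\rangle$, so we may assume that $\langle H,\eta\rangle\le0$ at $p$. Then $H(p)\neq\eta(p)$, and so $K(p)\ne0$ by (1). By Lemma 2, $y(M)$ is open in a sphere $S$ with data $c,r,D$. Write
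$$c=c_1+c_2,\qquad c_1\in D,\quad c_2\perp D.$$

If $c_1=0$, the norm is constant on $S$, and a dilation puts $S$ inside $\mathbb S^n$. Then $f(M)$ is open in $S\times\{0\}$. This sphere is small because $f$ is not totally geodesic. This is case (a).

If $c_1\ne0$, dilate so that $|c_1|=d$. Let $r$ now denote the new radius, and put $h=|c_2|$. Apply an orthogonal map taking $D$ to $\mathbb R^{m+1}$, $c_1$ to $\bar x$ and, if $h>0$, $c_2$ to $he_{m+2}$. It takes $S$ to $S_{r,h}$, so $f(M)$ becomes an open subset of $M_{r,h}$. When $n=m$ we have $D=\mathbb R^{n+1}$, which forces $h=0$. This gives (b), (c) and (d).

### Umbilicity, completeness and (i)

Round spheres are umbilical, so $M_{r,h}$ is umbilical by Lemma 1. It is embedded and is a closed subset of the complete manifold $\mathbb S^{m+1}\times\mathbb R$, so it is complete. The sphere $S_{r,h}$ contains the origin exactly when $(r,h)=(d,0)$, which proves (i).

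### The identities $(*)$

Put $e=e_{m+2}$ and $c=\bar x+he$. At a point $y=c+ru\neq0$ of $S_{r,h}$, the vectors $u,e$ form an orthonormal basis of the normal space. We have $K=-u/r$ and $y^\perp=\langle y,u\rangle u+he$. By (1),
$$H\wedge\eta=K\wedge y^\perp=-\frac hr\,u\wedge e,$$
$$1+|H|^2-|\eta|^2=1+2\langle K,y\rangle+|y|^2|K|^2=\Big|\frac yr-u\Big|^2=\frac{|c|^2}{r^2}.$$
Since $|c|^2=d^2+h^2$, this proves $(*)$.

### Property (v)

For $n\ge2$, the Ricci tensor of $\mathbb S^n\times\mathbb R$ has kernel $\mathbb R\partial_t$. Every isometry therefore sends $\partial_t$ to $\pm\partial_t$, and so preserves the left sides of $(*)$. These determine $h/r$ and $d/r$. As $d>0$ is fixed, they determine $(r,h)$.

### Property (ii)

If $h=0$, then $S_{r,0}\subset\mathbb R^{m+1}$, so $M_{r,0}\subset\mathbb S^m\times\mathbb R$. Conversely, suppose that $M_{r,h}$ is a hypersurface of some totally geodesic $\mathbb S^m\times\mathbb R$. Then $H$ and $\eta$ both lie in its normal line there. Thus $H\wedge\eta=0$, and $h=0$ by $(*)$.

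### Property (iii)

Use $\phi$ to identify $\mathbb S^m\times\mathbb R$ with $\mathbb R^{m+1}\setminus\{0\}$. If $r<d$, then $S_{r,0}$ bounds a closed ball that misses the origin. If $r>d$, the spheres of radius $r$ and center $s\bar x$, for $0\le s\le1$, all miss the origin. So $M_{r,0}$ is isotopic to the slice $\mathbb S^m\times\{\log r\}$, which generates $H_m(\mathbb S^m\times\mathbb R)\cong\mathbb Z$.

### Property (iv), with an explicit parametrization

Choose coordinates with $\bar x=de_{m+1}$. Write $u=(\omega\sin\theta,\cos\theta)$ with $\omega\in\mathbb S^{m-1}$ and $0\le\theta\le\pi$, omitting $\theta=\pi$ when $(r,h)=(d,0)$. Since $\phi^{-1}(y)=(y/|y|,\log|y|)$, the submanifold $M_{r,h}$ consists of the points
$$\left(\frac{r\sin\theta}{\rho}\,\omega,\ \frac{d+r\cos\theta}{\rho},\ \frac h\rho\,;\ \log\rho\right),\qquad \rho=\sqrt{d^2+h^2+r^2+2dr\cos\theta}.$$
This is the $O(m)$-orbit of the curve given by $\omega=e_1$, along which $x_1\ge0$. The curve lies in $\mathbb S^2\times\mathbb R$, where $\mathbb S^2$ is the unit sphere of $\operatorname{span}\{e_1,e_{m+1},e_{m+2}\}$. If $h=0$, it lies in $\mathbb S^1\times\mathbb R$, where $\mathbb S^1$ is the unit circle of $\operatorname{span}\{e_1,e_{m+1}\}$.

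This completes the proof of the theorem. ∎

## 4. Recognizing the model at one point

The same computation gives a local form of the classification.

**Corollary.** *Let $M^m$ be an umbilical submanifold of $\mathbb S^n\times\mathbb R$ that is not totally geodesic. Then the functions*
$$b=|H\wedge\eta|\qquad\text{and}\qquad \Delta=1+|H|^2-|\eta|^2-b^2$$
*are constant, and $\Delta\ge0$. If $\Delta=0$, then $M$ is an open subset of a small sphere with $|H|=b$ in a slice. If $\Delta>0$, then $M$ is congruent to an open subset of $M_{r,h}$ for exactly one pair $(r,h)$, namely*
$$r=\frac d{\sqrt\Delta},\qquad h=\frac{d\,b}{\sqrt\Delta}.$$

*Proof.* Both functions are preserved by ambient isometries and by the totally geodesic inclusions $\mathbb S^k\times\mathbb R\subset\mathbb S^n\times\mathbb R$. By the theorem, it suffices to evaluate them on the models. In a slice, $\eta=\partial_t$ is a unit vector orthogonal to $H$, so $b=|H|$ and $\Delta=0$. On $M_{r,h}$, the identities $(*)$ give $b=h/r$ and $\Delta=d^2/r^2>0$. ∎

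For surfaces in $\mathbb S^2\times\mathbb R$ we have $b=0$, and $\sqrt\Delta=d/r$ is the constant $a$ that Souam and Toubiana obtain by integrating the profile equation [ST, §3]. Thus $(*)$ extends their first integral to all dimensions and codimensions, and supplies the second invariant needed in higher codimension.
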